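\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\peff}{\mathtt{p}}
\newcommand{\map}{\hat\theta}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\title{An elementary proof of the effective dimension bound\\ for the Laplace approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplace approximation (LA) replaces a posterior by a Gaussian centered at its mode. Katsevich and Spokoiny showed that its total variation error is at most linear in an effective dimension, which depends on a matrix chosen by the user. Their proof rests on the log-Sobolev inequality for the posterior restricted to a convex set. We give a short, self-contained proof that needs no functional inequality for the posterior. It uses a nearest-point projection, the Cauchy--Schwarz inequality, the Poincar\'e inequality for the Gaussian itself, and integration by parts. The resulting bound is never larger than the original one, and it stays finite when the local strong convexity constant vanishes.
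\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} 62F15, 62E17

\smallskip
\noindent\textbf{Keywords:} Laplace approximation, effective dimension, total variation distance

\section{Introduction}

Posterior distributions in high dimensions are expensive to compute with, and practitioners often substitute a Gaussian for them. If the posterior is $\pi_f\propto e^{-f}$ on $\R^p$ and $f$ is minimized at $\map$, the usual substitute is the Laplace approximation (LA)
\[
\gamma_f=\ND\bigl(\map,\nabla^2f(\map)^{-1}\bigr).
\]
To justify the substitution, one needs a bound on the total variation (TV) distance between $\pi_f$ and $\gamma_f$ with explicit dependence on dimension.

The main theorem of Katsevich and Spokoiny \cite[Theorem 2.5]{KS} provides such a bound for each choice of a convex set $\U\ni\map$ and a matrix $\D\succ0$. When $\D$ is normalized by $\|\nabla^2f(\map)^{-1/2}\D\|=1$, it reads
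\begin{equation}\label{intro:KS}
\TV(\pi_f,\gamma_f)\le\frac{\tau_3\,(\peff+1)}{4\sqrt{\lambda\,\gamma_f(\U)}}+\pi_f(\U^c)+\gamma_f(\U^c).
\end{equation}
Here $\peff=\Tr(\nabla^2f(\map)^{-1}\D^2)$ is the effective dimension, $\tau_3$ measures how fast $\nabla^2f$ changes on $\U$, and $\lambda>0$ is a local strong convexity constant. As shown in \cite{KS}, two particular choices of $\D$ recover the bounds of \cite{KGB} and \cite{KBvM}, and an optimized choice gives dimension-free rates in a class of inverse problems.

All three works apply the log-Sobolev inequality (LSI) to the restriction of $\pi_f$ to $\U$. This is a non-Gaussian measure on a domain with boundary, and its LSI is the one substantial theorem behind \eqref{intro:KS}. We show that it can be dispensed with.

Our argument writes $\pi_f\propto e^{-r}\gamma_f$ and composes the Taylor remainder $r$ with the projection onto $\U$. This gives a measure $\mu$ on all of $\R^p$, proportional to $\pi_f$ on $\U$. The Gaussian Poincar\'e inequality bounds $\TV(\mu,\gamma_f)$ by a moment of $\mu$, and integration by parts bounds that moment. Our contributions are as follows.
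\begin{enumerate}
\item We prove \eqref{intro:KS}, with its exact constant, from basic analysis. Even the Gaussian Poincar\'e inequality is proved here, in a few lines.
\item The same proof allows $4\sqrt{\lambda\,\gamma_f(\U)}$ to be replaced by the larger quantity $(1+\sqrt\lambda)^2$. It also covers $\lambda=0$, and requires only $f\in C^2$.
\end{enumerate}

\subsection{Related work}

Kasprzak, Giordano and Broderick \cite{KGB} were the first to reach linear dependence on dimension. They introduced the local LSI argument, whose benefit is that the error is controlled by $\nabla r$ and not by $r$. We keep that principle. The argument was made affine invariant in \cite{KBvM}, extended to general $\D$ in \cite{KS}, and recently applied to skew-symmetric approximations in \cite{PK}. Among other approaches, \cite{Kskew} expands the error to leading order using fourth derivatives. The work \cite{FGRS} compares the posterior with the Gaussian by Stein's method, for exponential families and with a higher power of dimension.

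The individual tools we use are known. That a Poincar\'e inequality bounds TV by Fisher information is due to Guillin, L\'eonard, Wu and Yao \cite[Theorem 3.1]{GLWY}, and we reprove it through Le Cam's inequality between TV and Hellinger affinity. The Hermite proof of the Gaussian Poincar\'e inequality goes back to Chernoff \cite{Ch}. Extension by projection and moment bounds by integration by parts are standard devices. A surrogate that agrees with the posterior near its center appears, for another purpose, in \cite{NW}. The function $t^2/(1+\kappa t)$ in Lemma~\ref{lma:main} is familiar from the theory of self-concordance \cite[Section 4.1]{Nes}. To our knowledge, these tools have not previously been combined to prove \eqref{intro:KS}.

\subsection*{Organization}
Section~\ref{sec:main} states the bound, compares it with earlier work, and proves it. Appendix~\ref{app:aux} contains the Gaussian Poincar\'e inequality.

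\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the matrix operator norm, and $\TV(\mu,\nu)=\sup_A(\nu(A)-\mu(A))$. For a locally Lipschitz function $g$, we set
\[
\|\nabla g(x)\|=\limsup_{y\to x}\frac{|g(y)-g(x)|}{\|y-x\|}.
\]
This is the norm of the gradient wherever the gradient exists, hence almost everywhere by Rademacher's theorem. Integration by parts refers to the identity $\int_{\R^p}\partial_ig=0$, valid when $g$ is locally Lipschitz and $g,\partial_ig$ are integrable.

\section{Main result}\label{sec:main}

Section~\ref{sec:setup} recalls the quantities of \cite{KS}, and Section~\ref{sec:TV} states the theorem. Section~\ref{sec:compare} explains how the two proofs differ. The proof is in Section~\ref{sec:proof}.

\subsection{Set-up}\label{sec:setup}

Let $f\in C^2(\R^p)$, with $e^{-f}$ integrable. Suppose $f$ attains its minimum at $\map$, and that $\nabla^2f(\map)=\D_G^2$ for a symmetric $\D_G\succ0$. Let $\pi_f\propto e^{-f}$ and $\gamma_f=\ND(\map,\D_G^{-2})$.

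\begin{definition}[\cite{KS}]
For a symmetric $\D\succ0$ and a set $\U\ni\map$, let
\begin{gather*}
\alpha=\|\D_G^{-1}\D\|,\qquad \peff=\alpha^{-2}\Tr(\D_G^{-2}\D^2),\qquad
\Delta(\theta)=\bigl\|\D^{-1}\bigl(\nabla^2f(\theta)-\D_G^2\bigr)\D^{-1}\bigr\|,\\
\omega_3=\sup_{\theta\in\U}\Delta(\theta),\qquad
\tau_3=\sup_{\theta\in\U\setminus\{\map\}}\frac{\Delta(\theta)}{\|\D(\theta-\map)\|},\qquad
\lambda=\alpha^{-2}-\omega_3.
\end{gather*}
\end{definition}

\subsection{TV accuracy of the LA}\label{sec:TV}

\begin{theorem}\label{thm:TV}
Let $\U$ be a convex set containing $\map$, and let $\D\succ0$ be a symmetric matrix for which $\lambda\ge0$. Then
\begin{equation}\label{eq:new}
\TV(\pi_f,\gamma_f)\le\frac{\alpha\,\tau_3}{(1+\alpha\sqrt\lambda)^2}\Bigl(\Tr(\D_G^{-2}\D^2)+\alpha^2\Bigr)+\pi_f(\U^c)+\gamma_f(\U^c).
\end{equation}
In particular, if $\lambda>0$, then
\begin{equation}\label{eq:old}
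\TV(\pi_f,\gamma_f)\le\frac{\tau_3}{4\sqrt{\lambda\,\gamma_f(\U)}}\Bigl(\Tr(\D_G^{-2}\D^2)+\|\D_G^{-1}\D\|^2\Bigr)+\pi_f(\U^c)+\gamma_f(\U^c).
\end{equation}
\end{theorem}

Inequality \eqref{eq:old} is Theorem 2.5 of \cite{KS}. It follows from \eqref{eq:new} because $(1+\alpha\sqrt\lambda)^2\ge4\alpha\sqrt\lambda$ and $\gamma_f(\U)\le1$. Since $\peff\ge1$ and $(1+2^{-1/2})^2>2$, we also get the following simpler form.

\begin{corollary}\label{cor:TV}
Let $\U\ni\map$ be convex. If $\alpha=1$ and $\omega_3\le1$, then
\[
\TV(\pi_f,\gamma_f)\le2\tau_3\,\peff+\pi_f(\U^c)+\gamma_f(\U^c).
\]
If $\omega_3\le1/2$, the factor $2$ can be dropped.
\end{corollary}

\begin{remark}[Convexity of $\U$]\label{rk:convex}
The statement in \cite{KS} does not mention convexity. The proof there uses it in the LSI step, and the result is false for arbitrary sets. To see this, let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take $p=1$, $\D=1$, and
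\[
f(\theta)=\theta^2/2+\chi\bigl((\theta-1)/\varepsilon\bigr),\qquad \U=\R\setminus(1,1+\varepsilon).
\]
Then $\map=0$ and $f''=1$ on $\U$, so $\tau_3=0$ and $\lambda=1$. As $\varepsilon\to0$, the right side of \eqref{eq:old} tends to zero. The left side does not, because $\pi_f$ converges in TV to the law with density proportional to $\exp(-\theta^2/2-\mathbf 1\{\theta>1\})$.
\end{remark}

\subsection{Comparison to prior work}\label{sec:compare}

Corollary~\ref{cor:TV} contains Corollary 2.6 of \cite{KS}, without the assumption $\gamma_f(\U)\ge1/2$. The applications in \cite{KS} take $\U$ to be an ellipsoid, so Theorem~\ref{thm:TV} can be used in them directly. We do not revisit the separate tail estimates or inverse problem computations of that paper.

\paragraph{Proof comparison.}
The proof in \cite{KS} conditions both measures on $\U$ and invokes the following result (Lemma 2.8 there). If $\U$ is convex and $\nabla^2f\succeq\lambda\D^2$ on $\U$, then
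\begin{equation}\label{eq:LSI}
\TV(\pi_f|_\U,\gamma_f|_\U)^2\le\frac1{4\lambda}\,\E_{\gamma_f|_\U}\bigl\|\D^{-1}\nabla\log(\pi_f/\gamma_f)\bigr\|^2.
\end{equation}
Once \eqref{eq:LSI} is granted, the rest is a short Gaussian computation. But \eqref{eq:LSI} is imported. It combines Pinsker's inequality with the Bakry--\'Emery theorem on a convex domain, whose usual proofs go through diffusion semigroups, the Pr\'ekopa--Leindler inequality, or optimal transport; see \cite{BGL}. One could use \cite{GLWY} and the Brascamp--Lieb inequality instead, but that still requires a theorem about all strongly log-concave measures.

We exchange the roles of the two measures. The functional inequality is applied to the Gaussian on the whole space, where it follows from Parseval's identity. No entropy or boundary terms appear, and the perturbed measure need not be log-concave. The cost is that the expectation in \eqref{eq:LSI} must now be taken under the perturbed measure. This is handled by the one-line inequality \eqref{eq:ibp} below.

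\subsection{Proof of TV bound}\label{sec:proof}

We first treat a perturbation of a Gaussian whose gradient is controlled everywhere.

\begin{lemma}\label{lma:main}
Let $\gamma=\ND(0,\Sigma)$ with $0\prec\Sigma\preceq I_p$. Let $\kappa\ge0$ and
\[
Q(x)=\frac{\|x\|^2}{1+\kappa\|x\|}.
\]
Suppose $r$ is locally Lipschitz and $\|\nabla r\|\le\kappa Q$ on $\R^p$. Then the probability measure $\mu\propto e^{-r}\gamma$ is well defined, and
\[
\TV(\mu,\gamma)\le\frac\kappa2\,(\Tr\Sigma+1).
\]
\end{lemma}

\begin{proof}
Write $\mu\propto e^{-V}$ with $V(x)=\frac12x^\top\Sigma^{-1}x+r(x)$. Integrating the gradient bound along a ray gives
\[
V(x)-V(0)\ge\int_0^{\|x\|}\Bigl(t-\frac{\kappa t^2}{1+\kappa t}\Bigr)dt=\int_0^{\|x\|}\frac{t\,dt}{1+\kappa t}\ge\frac{\|x\|-1}{1+\kappa}.
\]
So $e^{-V}$ decays exponentially. Thus $\mu$ is well defined and all integrals below converge.

Let $\psi=(d\mu/d\gamma)^{1/2}\propto e^{-r/2}$ and $m=\E_\gamma\psi$. Since $\E_\gamma\psi^2=1$, Cauchy--Schwarz gives
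\[
\TV(\mu,\gamma)^2=\tfrac14\bigl(\E_\gamma[\,|\psi-1|(\psi+1)]\bigr)^2\le\tfrac14(2-2m)(2+2m)=\Var_\gamma\psi .
\]
By the Gaussian Poincar\'e inequality (Lemma~\ref{lma:poincare}),
\begin{equation}\label{eq:fisher}
\TV(\mu,\gamma)^2\le\E_\gamma\|\nabla\psi\|^2=\tfrac14\,\E_\mu\|\nabla r\|^2\le\tfrac14\kappa^2\,\E_\mu Q^2 .
\end{equation}

It remains to bound $\E_\mu Q^2$. Since $\|\Sigma x\|\le\|x\|$, we have almost everywhere
\[
\langle\Sigma x,\nabla V\rangle\ge\|x\|^2-\kappa\|x\|Q=Q,\qquad
\langle\Sigma x,\nabla Q\rangle\le\|x\|\,\|\nabla Q\|=\frac{2+\kappa\|x\|}{1+\kappa\|x\|}\,Q\le2Q .
\]
Hence for $k=0,1$, integration by parts gives
\begin{equation}\label{eq:ibp}
\E_\mu Q^{k+1}\le\E_\mu\bigl\langle Q^k\Sigma x,\nabla V\bigr\rangle=\E_\mu\operatorname{div}\bigl(Q^k\Sigma x\bigr)\le(\Tr\Sigma+2k)\,\E_\mu Q^k .
\end{equation}
Therefore $\E_\mu Q^2\le(\Tr\Sigma+2)\Tr\Sigma\le(\Tr\Sigma+1)^2$, and \eqref{eq:fisher} finishes the proof.
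\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
We may assume that $\tau_3<\infty$ and $\gamma_f(\U)>0$, since otherwise \eqref{eq:new} is trivial. We may also assume that $\U$ is closed, since taking the closure does not change $\omega_3,\tau_3$ and does not increase the tail terms.

\emph{Step 1: coordinates.} Put $x=\alpha^{-1}\D(\theta-\map)$. Write $\pi,\gamma,\U$ for the images of $\pi_f,\gamma_f,\U$. Then $\gamma=\ND(0,\Sigma)$, where $\Sigma=\alpha^{-2}\D\D_G^{-2}\D$ has norm $1$ and trace $\peff$. Also $\pi\propto e^{-r}\gamma$, where
\[
r(x)=f(\map+\alpha\D^{-1}x)-\tfrac12x^\top\Sigma^{-1}x,\qquad\nabla r(0)=0,\qquad\|\nabla^2r(x)\|=\alpha^2\Delta(\theta).
\]
Set $\tau=\alpha^3\tau_3$, $\ell=\alpha\sqrt\lambda\in[0,1]$, and $\kappa=2\tau/(1+\ell)^2$. The definitions of $\tau_3$ and $\omega_3$ give
\begin{equation}\label{eq:hess}
\|\nabla^2r(x)\|\le\min(\tau\|x\|,\,1-\ell^2),\qquad x\in\U,
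\end{equation}
and the first term on the right side of \eqref{eq:new} equals $\frac\kappa2(\peff+1)$.

\emph{Step 2: $\|\nabla r\|\le\kappa Q$ on $\U$.} Fix $x\in\U$ and let $\rho=\|x\|$. Choose $b\in[0,1/2]$ with $2b\tau\rho=\min(\tau\rho,1-\ell^2)$. The segment from $0$ to $x$ lies in $\U$, so \eqref{eq:hess} gives $\|\nabla r(x)\|\le\rho s$, where
\[
s=\int_0^1\min(\tau\rho t,\,1-\ell^2)\,dt=\tau\rho\int_0^1\min(t,2b)\,dt=2\tau\rho\,b(1-b).
\]
In particular $s\le(1-\ell^2)(1-b)$. Therefore
\[
1-s\ge b+\ell^2(1-b)=(1+\ell)^2\,b(1-b)+\bigl(b-\ell(1-b)\bigr)^2 .
\]
Dropping the last square and multiplying by $\kappa\rho$ gives $\kappa\rho(1-s)\ge s$. Equivalently, $\rho s\le\kappa\rho^2/(1+\kappa\rho)=\kappa Q(x)$.

\emph{Step 3: projection.} Let $P$ be the nearest-point projection onto the closed convex set $\U$. It is $1$-Lipschitz and fixes $0$, so $\|Px\|\le\|x\|$. Since $Q$ increases with $\|x\|$, Step 2 gives
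\[
\|\nabla(r\circ P)(x)\|\le\|(\nabla r)(Px)\|\le\kappa Q(Px)\le\kappa Q(x),\qquad x\in\R^p .
\]
By Lemma~\ref{lma:main}, the measure $\mu\propto e^{-r\circ P}\gamma$ satisfies $\TV(\mu,\gamma)\le\frac\kappa2(\peff+1)$. The densities of $\mu$ and $\pi$ are proportional on $\U$. So for every Borel set $A$,
\[
\pi(A)\ge\pi(\U)\,\frac{\mu(A\cap\U)}{\mu(\U)}\ge\mu(A\cap\U)-\pi(\U^c)\ge\gamma(A)-\gamma(\U^c)-\TV(\mu,\gamma)-\pi(\U^c).
\]
Taking the supremum of $\gamma(A)-\pi(A)$ over $A$ proves \eqref{eq:new}.
\end{proof}

\appendix
\section{Auxiliary result}\label{app:aux}

\begin{lemma}[Gaussian Poincar\'e inequality]\label{lma:poincare}
Let $\gamma=\ND(0,\Sigma)$ with $0\prec\Sigma\preceq I_p$. If $\psi$ is locally Lipschitz and $\psi,\|\nabla\psi\|\in L^2(\gamma)$, then $\Var_\gamma\psi\le\E_\gamma\|\nabla\psi\|^2$.
\end{lemma}

\begin{proof}
The substitution $x=\Sigma^{1/2}z$ does not increase the norm of the gradient, so we may take $\Sigma=I_p$. The normalized Hermite polynomials $H_k$, $k\in\mathbb N_0^p$, form an orthonormal basis of $L^2(\gamma)$, with $H_0=1$ and $(z_i-\partial_i)H_k=\sqrt{k_i+1}\,H_{k+e_i}$. Let $c_k=\E_\gamma[\psi H_k]$. Integration by parts gives $\E_\gamma[(\partial_i\psi)H_k]=\sqrt{k_i+1}\,c_{k+e_i}$. By Parseval's identity,
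\[
\E_\gamma\|\nabla\psi\|^2=\sum_k(k_1+\dots+k_p)\,c_k^2\ge\sum_{k\ne0}c_k^2=\Var_\gamma\psi.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Ch} H.~Chernoff. A note on an inequality involving the normal distribution. \emph{Ann. Probab.} 9 (1981), 533--535.

\bibitem{FGRS} A.~Fischer, R.~E.~Gaunt, G.~Reinert and Y.~Swan. Normal approximation for the posterior in exponential families. arXiv:2209.08806.

\bibitem{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao. Transportation-information inequalities for Markov processes. \emph{Probab. Theory Related Fields} 144 (2009), 669--695.

\bibitem{KGB} M.~J.~Kasprzak, R.~Giordano and T.~Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.

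\bibitem{KBvM} A.~Katsevich. Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.

\bibitem{Kskew} A.~Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262.

\bibitem{KS} A.~Katsevich and V.~Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

\bibitem{Nes} Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{NW} R.~Nickl and S.~Wang. On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{PK} A.~Peiretti and M.~J.~Kasprzak. High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement. arXiv:2612.12017.

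\end{thebibliography}

\end{document}
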